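# Sokal's conjectures on the leading root of the deformed exponential function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi(q)=1+\sum a_nq^n$ be the leading root of $\sum(-x)^nq^{n(n-1)/2}/n!$. We prove Sokal's conjectures that $\xi$ is analytic in the unit disc and that every $a_n$ is positive. We also prove that the coefficient of $q^n$ in $1/\xi$ is negative for every $n\ge65536$. Together with Sokal's computation of the earlier coefficients, this settles his conjecture on $1/\xi$.

## 1. Introduction

For $|q|\le1$ let
$$f(x,q)=\sum_{n\ge0}\frac{(-x)^n}{n!}\,q^{n(n-1)/2}.$$
Up to the sign of $x$, this is the deformed exponential function. It occurs in the enumeration of connected graphs and acyclic digraphs, and it is the partition function of a one-site lattice gas. Its *leading root* is the unique formal power series $\xi$ with $f(\xi(q),q)=0$. Write
$$\xi=1+\sum_{n\ge1}a_nq^n=1+\frac q2+\frac{q^2}2+\frac{11q^3}{24}+\cdots,\qquad \frac1\xi=1-\sum_{n\ge1}b_nq^n=1-\frac q2-\frac{q^2}4-\frac{q^3}{12}-\cdots.$$
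Sokal made the following conjectures. See [8, 9], and the case $k=1$ of Conjectures 1–3 in [4].

* **(C1)** Both series converge for $|q|<1$.
* **(C2)** $a_n\ge0$ for all $n$.
* **(C3)** $b_n\ge0$ for all $n$.

**Previous results.** Sokal proved that $\xi$ is analytic for $|q|<0.44175$ [4, Theorem 1]. This is the largest radius I know in the literature. He checked (C2) for $n\le899$ [9]. As reported in [4, §1], he also checked both (C2) and (C3) for $n\le65535$. Kuznetsov [4] checked the analogous statements for all the zeros, for $n\le300$.

The zeros of $f$ are known to be simple for $0<q<1$ [5] and for purely imaginary $q$ [2]. For each fixed $|q|<1$, all but finitely many are simple [3]. A Gaussian integral for $f$, and its Airy asymptotics as $q\to1$ through real values, appear in [1]. For the partial theta function, where $n!$ is absent, Sokal [9] proved the analogues of (C2) and (C3) by $q$-series identities, and Prellberg [6] interpreted them combinatorially.

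**New results.** Let $-\mu=-2.338107\ldots$ be the first zero of the Airy function. Then $\operatorname{Ai}'(-\mu)=0.70121\ldots$. Put $c=2^{-1/3}\mu=1.85575\ldots$.

**Theorem A.** *The series $\xi$ and $1/\xi$ converge for $|q|<1$, and $\operatorname{Re}\xi\ge0.6327$ there. Moreover $a_n>0$ for every $n$, and $a_n\to1/e$.*

**Theorem B.** *For every $n\ge65536$ we have $b_n>n^{-8/3}$. As $n\to\infty$,*
$$b_n\sim\frac{\sqrt3\,e\,c\,\Gamma(8/3)}{2\pi}\,n^{-8/3}.$$

Theorem A proves (C1) and (C2). Theorem B and Sokal's verification for $n\le65535$ together give (C3). I have not repeated that verification, and neither theorem depends on it. The conjectures for the higher zeros are not addressed here.

**Method.** Raghava [7] studies a false theta function by an exact transformation near roots of unity, valid for every value of the radial parameter. He isolates its least zero by comparison with a cubic, and he obtains coefficient asymptotics by removing a pole. Our argument resembles this scheme, but concerns a zero that moves with a complex parameter.

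Away from $q=1$ we compare $f$ with a cubic (§2). Near $q=1$ we transform $f$ exactly into an integral and compare its exponent with a cubic (§3). The two regions cover the disc. The pole at $q=1$ then carries more than half the mass of a Herglotz measure, and this forces $a_n>0$ (§4). Section 5 proves Theorem B.

All decimal bounds below are rounded values of elementary expressions or rapidly convergent series. Logarithms and powers are principal unless stated otherwise. Throughout,
$$P(v)=e^v-1-v-v^2/2,\qquad \omega=e^{2\pi i/3}.$$

## 2. Away from $q=1$

With $X=qx$, the equation $f(x,q)=0$ reads
$$x\Bigl(1-\frac X2\Bigr)=1-\frac{X^3}6+\theta,\qquad \theta=\sum_{m\ge4}\frac{(-X)^m}{m!}q^{m(m-3)/2}.\tag{1}$$
For $|X|\le1$ and $|q|\le1$ we have $|\theta|\le e-8/3<0.05162$.

**Lemma 1.** *Let $X,\theta,q$ be complex numbers with $|X|=1$, $|\theta|\le0.052$, $|q|\le1.001$ and*
$$X(1-X/2)=q(1-X^3/6+\theta).\tag{2}$$
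*Then $|\log q|<0.995$.*

*Proof.* By conjugation we may assume $X=e^{i\varphi}$ with $0\le\varphi\le\pi$. Then
$$|1-X/2|^2=\tfrac54-\cos\varphi,\qquad |1-X^3/6|^2=\tfrac{37}{36}-\tfrac13\cos3\varphi .$$
Equation (2) requires $|1-X/2|\le1.001(|1-X^3/6|+0.052)$. For $\varphi\ge2\pi/3$ the left side exceeds $1.32$ and the right side is below $1.22$. For $1.52\le\varphi\le2\pi/3$ the left side exceeds $1.095$ and the right side is below $1.092$. Hence $\varphi<1.52$.

Put $L=i\varphi+\log(1-X/2)-\log(1-X^3/6)$. Then $L-\log\bigl(1+\theta/(1-X^3/6)\bigr)$ is a logarithm of $q$. We have $\operatorname{Im}L=g+h$, where
$$g=\varphi-\arctan\frac{\sin\varphi}{2-\cos\varphi},\qquad g'=\frac{6(1-\cos\varphi)}{5-4\cos\varphi},\qquad h=\arctan\frac{\sin3\varphi}{6-\cos3\varphi}.$$
Also $|h|\le\arcsin\frac16$ and $|h'|\le\frac35$.

For $\varphi\le\pi/3$ this gives $0\le\operatorname{Im}L\le\pi/6+\arcsin\frac16<0.692$. The inequality $1-\cos3\varphi\le9(1-\cos\varphi)$ gives $e^{2\operatorname{Re}L}\ge\frac13$, and clearly $e^{2\operatorname{Re}L}\le1.08$. So $|L|<0.885$, and the term containing $\theta$ has modulus below $0.065$.

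For $\pi/3\le\varphi\le1.52$ we have $g'\ge1$, and both $\operatorname{Re}L$ and $\operatorname{Im}L$ increase. The endpoint values give $|\operatorname{Re}L|<0.3$ and $0<\operatorname{Im}L<0.888$. So $|L|<0.938$. Here $|1-X^3/6|>1.038$, so the term containing $\theta$ has modulus below $0.052$. ∎

Let
$$\mathcal B=\{0\}\cup\{0<|q|\le1:\ |\log q|\ge1\}.$$
This set is star-shaped about $0$. For $q\in\mathcal B$, equation (2), with $\theta$ as in (1), has no root on $|X|=1$. At $q=0$ its only root in $|X|<1$ is the simple root $0$. By the argument principle, it has exactly one root in $|X|<1$ for every $q\in\mathcal B$.

Through (1), this root defines a simple zero $x$ of $f(\cdot,q)$. It is continuous on $\mathcal B$ and equals $1$ at $q=0$.

## 3. Near $q=1$

In this section $q=e^{-t}$, with $0<|t|\le1$ and $\operatorname{Re}t\ge0$. Put $\sigma=|t|^{1/3}$ and $\varepsilon=(2t)^{1/3}$. For $|\delta|\le\sigma^2/3$ define
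$$\zeta_0=\mu-\frac\varepsilon6,\qquad \zeta=\zeta_0+\delta,\qquad \eta=\frac{\varepsilon^2\zeta}2,$$
and
$$x=\frac{e^W}{et},\qquad W=\eta-\frac t2=2^{-1/3}t^{2/3}(\mu+\delta)-\frac{2t}3.\tag{3}$$

**Proposition 2.** *As a function of $\delta$, the value $f(x,e^{-t})$ has exactly one zero in $|\delta|\le\sigma^2/3$. This zero is simple and lies in the interior.*

We first record some bounds on the parameters. We have $|\arg\varepsilon|\le\pi/6$, and $\arg\zeta_0$ lies between $0$ and $-\frac1{10}\arg\varepsilon$. Also $|\zeta|\le|\mu-|\varepsilon|e^{\pi i/6}/6|+\sigma^2/3$, and the right side is convex in $\sigma$. It follows that
$$|\zeta_0|\ge2.128,\qquad|\zeta|\le2.5,\qquad|\arg\eta|<75^\circ,\qquad\operatorname{Re}(\varepsilon\zeta_0\omega^{\pm1})\le0.\tag{4}$$

### 3.1. The transformation

For $\operatorname{Re}t>0$, insert
$$e^{-tn^2/2}=\frac1{i\sqrt{2\pi t}}\int_{-i\infty}^{i\infty}e^{w^2/(2t)+nw}\,dw$$
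in the series for $f$, and put $w=v+1-\eta$. This gives the exact formula
$$f(x,e^{-t})=\frac{e^{((1-\eta)^2/2-1)/t}}{i\sqrt{2\pi t}}\;I,\qquad I=\int_\Gamma e^{-(P(v)+\eta v)/t}\,dv.\tag{5}$$
The integrand has Gaussian decay in vertical strips, so $\Gamma$ may be any upward contour with vertical ends.

Put
$$p(V)=V-\frac{V^2}{12}+\frac{V^3}{240}.$$
We choose $\Gamma$ as follows. Its *core* is the image under $v=p(\varepsilon y)$ of the two segments $y=r\omega^{\pm1}$, $0\le r\le r_0=4/|\varepsilon|$. Call the endpoints $v_\pm$. Its *tails* are the half-lines $v_\pm\pm is$, $s\ge0$. The contour depends only on $\arg t$. By Lemma 4 below and dominated convergence, (5) also holds for $\operatorname{Re}t=0$.

### 3.2. Two numerical estimates

Let $E(V)=P(p(V))-V^3/6$ and $J(V)=p'(V)e^{V/6}$.

**Lemma 3.** *For $|V|\le4$,*
$$|E(V)|\le\frac{|V|^6}{5184},\qquad |J(V)-1|\le\frac{|V|^2}{720}+\frac{|V|^3}{1000}<0.087 .$$

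*Proof.* From $P'(v)=P(v)+v^2/2$ we obtain
$$10368\,(E'-p'E)=-6V^5+1.68V^6-0.06V^7+0.001125V^8 .$$
Hence $10368E=\sum_{n\ge6}e_nV^n$, where $e_6,\dots,e_{11}$ are
$$-1,\quad\frac{17}{175},\quad\frac{107}{4200},\quad-\frac{13}{56000},\quad-\frac{47}{144000},\quad\frac{31}{11088000}.$$
Put $d_n=4^{n-6}|e_n|$. Then $d_6+\dots+d_{11}<1.898$. For $n\ge11$ the differential equation gives $12d_{n+1}\le4d_n+\frac83d_{n-1}+\frac45d_{n-2}$. Since $E$ is entire, we may sum these inequalities, and we get $\sum_{n\ge12}d_n<0.072$. So $\sum d_n<2$, which is the first bound.

Next,
$$J=\sum_{n\ge0}(n-1)\Bigl(\frac{9n}{20}-1\Bigr)\frac{(V/6)^n}{n!}=1-\frac{V^2}{720}+\cdots.$$
The coefficients with $n\ge3$ are positive. At $V=4$ those terms sum to $\frac8{15}e^{2/3}-\frac{44}{45}<0.064$. ∎

We also need the moments $m_j(u)=\int_0^\infty r^je^{-0.306r^3+ur}\,dr$. Rescaling gives $m_j(u)\le1.03^{j+1}M_j(1.03u)$, where
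$$M_j(u)=\int_0^\infty r^je^{-r^3/3+ur}dr=\sum_{l\ge0}\frac{u^l}{l!}\,3^{(j+l-2)/3}\,\Gamma\Bigl(\frac{j+l+1}3\Bigr).$$
At $u=4/3,\ 5/3,\ 2.7$, the series bounds $(M_0,M_1)$ by $(4.36,4.85)$, $(6.43,7.86)$ and $(27.1,42.2)$ respectively. Integration by parts gives $M_2=uM_0+1$, and $M_{j+2}=uM_j+jM_{j-1}$ for $j\ge1$. We obtain the upper bounds
$$\begin{array}{c|ccc} & j=2&j=3&j=6\\ \hline m_j(1.29)+m_j(1.615)&20.3&34.2&253\\ 2m_j(2.62)&163&318&3280\end{array}\tag{6}$$

### 3.3. The tails

**Lemma 4.** *On either tail, put $\Phi(s)=|t|\operatorname{Re}\bigl((P(v)+\eta v)/t\bigr)$. Then*
$$\Phi(s)\ge\max(4.25,s),\qquad\int_0^\infty e^{-\Phi(s)}ds\le0.02,\qquad|P(v)|\le3.3\,\Phi(s)^2 .$$

*Proof.* By conjugation it suffices to treat the upper tail, for all $\alpha=\arg t\in[-\pi/2,\pi/2]$. Write $v_+=p(4e^{i(\pi/2+\beta)})$, where $\beta=\alpha/3+\pi/6\in[0,\pi/3]$. Put $k=|\varepsilon|^2/2<0.7938$. Then
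$$\Phi(0)=\tfrac{32}3+\operatorname{Re}(e^{-i\alpha}E)+4k\operatorname{Re}(\omega\zeta)-\tfrac43k\operatorname{Re}(\bar\omega e^{i\alpha/3}\zeta)+\tfrac4{15}\operatorname{Re}\eta .$$
Here $|E|\le64/81$ and $\operatorname{Re}(\omega\zeta)\ge-\mu/2-1/3$. With (4), this gives $\Phi(0)\ge4.75$.

If $\beta\le\pi/12$, then $\bar\omega e^{i\alpha/3}\zeta_0$ has argument in $[-150^\circ,-133.5^\circ]$, so its real part is below $-1.46$. In this case $\Phi(0)\ge6.25$.

Along the tail, the term quadratic in $s$ is $\frac12s^2\cos\alpha\ge0$. Dropping it gives
$$\Phi(s)\ge\Phi(0)+\ell s-e^{\operatorname{Re}v_+}\bigl(\cos\psi-\cos(\psi+s)\bigr),$$
where
$$\begin{aligned}
\ell&=\operatorname{Im}\bigl(e^{-i\alpha}(1+v_+-\eta)\bigr)\ge\cos3\beta+4\sin2\beta+\tfrac43\cos\beta-1.193,\\
\psi&=\operatorname{Im}v_+-\alpha=4\cos\beta+\tfrac43\sin2\beta-\tfrac4{15}\cos3\beta+\tfrac\pi2-3\beta,\\
\operatorname{Re}v_+&=-4\sin\beta+\tfrac43\cos2\beta+\tfrac4{15}\sin3\beta\le\tfrac43-\tfrac{16}5\sin\beta .
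\end{aligned}$$
In the first line we used $\operatorname{Im}(e^{-i\alpha}\eta)\le k(\mu/2+1/3)$. The lower bound for $\ell$ is concave on $[0,\pi/6]$.

On $[\pi/12,\pi/6]$ we get $\ell\ge2.79$ and $e^{\operatorname{Re}v_+}\le1.66$. On $[\pi/6,\pi/3]$, termwise bounds give $\ell\ge1.93$ and $e^{\operatorname{Re}v_+}\le0.77$. In both ranges,
$$\Phi(s)\ge4.75+1.1s.$$

On $[0,\pi/12]$ we have $\ell\ge1.14$ and $e^{\operatorname{Re}v_+}\le3.8$. The phase $\psi$ decreases with $\beta$ and lies in $[5.1,5.31]$. So $\cos\psi-\cos(\psi+s)$ is nonpositive for $s\le1.94$, is $1$-Lipschitz, and never exceeds $1.57$. Thus
$$\Phi(s)\ge6.25+1.14s-3.8\min\bigl((s-1.94)_+,\,1.57\bigr).$$

Each of these two piecewise linear bounds implies the first two claims, and also $\Phi(s)\ge0.39(s+7.3)$. Finally $|v|\le5.6+s$ and $|e^v|\le3.8$, so $|P(v)|\le(s+7.3)^2/2\le3.3\Phi^2$. ∎

Since $e^{-\Phi/|t|}\le e^{4.25-4.25/|t|}e^{-\Phi}$, the two tails together contribute to $I/\varepsilon$ at most
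$$3e^{-4.25/|t|}/|\varepsilon|\le0.034\,\sigma^3.\tag{7}$$

### 3.4. Proof of Proposition 2

The core contributes to $I/\varepsilon$ the integral
$$\int e^{Q(y)}J(\varepsilon y)\,e^{-E(\varepsilon y)/t}\,dy,\qquad Q(y)=-\tfrac13Ay^3+By^2-Cy,\tag{8}$$
where $A=1+\eta/40$, $B=\varepsilon\zeta/12$ and $C=\mu+\delta$. We compare it with the integral of $e^Q$ over the two complete rays. Completing the cube shows that this integral is
$$G=2\pi i\,A^{-1/3}e^K\operatorname{Ai}(-Z),\qquad Z=A^{-1/3}\Bigl(C-\frac{B^2}A\Bigr),\qquad K=\frac{2B^3}{3A^2}-\frac{BC}A .$$

**Lower bound for $G$.** The function $Y(h)=\operatorname{Ai}(-\mu-h)$ satisfies $Y''=-(\mu+h)Y$ and $Y(0)=0$. For $|h|\le\frac12$ we have $|\mu+h|<1.7^2$, so Picard iteration gives
$$|\operatorname{Ai}(-\mu-h)|\ge0.7012\Bigl(2|h|-\frac{\sinh(1.7|h|)}{1.7}\Bigr).\tag{9}$$
The right side increases with $|h|$ in this range.

By (4),
$$\operatorname{Re}A\ge1,\qquad|A^{-1/3}-1|\le0.0166\sigma^2,\qquad|B|\le0.2625\sigma,\qquad|C|\le2.672.$$
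Hence $|Z-\mu-\delta|\le0.114\sigma^2$ and $|K|\le0.714\sigma$. By Rouché's theorem, $Z-\mu$ has exactly one zero in the $\delta$-disc. By (9), so does $G$. On the boundary of the disc $|Z-\mu|\ge0.219\sigma^2$, and (9) gives
$$|G|\ge0.92\,\sigma^2e^{-0.714\sigma}.$$

**The error.** On the core, Lemma 3 gives $|E/t|\le\min(|t|r^6/1296,\ 2r^3/81)$. Therefore
$$|Je^{-E/t}-1|\le\Bigl(\frac{|\varepsilon|^2r^2}{720}+\frac{|\varepsilon|^3r^3}{1000}+\frac{|t|r^6}{1296}\Bigr)e^{2r^3/81}.\tag{10}$$
By (4), $\operatorname{Re}(B\omega^{\pm2})\le|\varepsilon|/36$. So for $r\le r_0$,
$$\operatorname{Re}Q(r\omega^{\pm1})\le-\tfrac13r^3+\bigl(\tfrac\mu2+\tfrac19+u_\pm\bigr)r,\qquad u_\pm=-\operatorname{Re}(\delta\omega^{\pm1}).$$
Each of $u_+$, $u_-$ and $u_++u_-$ is at most $\frac13$, so $e^{u_+r}+e^{u_-r}\le1+e^{r/3}$. Consequently
$$\sum_\pm\bigl|e^{Q(r\omega^{\pm1})}\bigr|\le e^{-r^3/3}\bigl(e^{1.29r}+e^{1.615r}\bigr)\qquad(r\le r_0).\tag{11}$$
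By (6), (10) and (11), replacing $Je^{-E/t}$ by $1$ in (8) costs at most $0.045\sigma^2+0.264\sigma^3$.

For $r\ge r_0>3.17$ we have $\operatorname{Re}Q\le-r^3/3+0.035r^2+1.503r\le-0.17r^3$. Since $r_0^3=32/|t|$, completing the rays costs at most $0.002\sigma^3$. Adding (7), we get
$$|I/\varepsilon-G|\le0.045\sigma^2+0.3\sigma^3 .$$
Bounding $e^{-0.714\sigma}$ below by its tangent at $\sigma=1$, we conclude that
$$|G|-|I/\varepsilon-G|\ge\sigma^2(0.7-0.6\sigma)>0\qquad\text{on }|\delta|=\sigma^2/3.\tag{12}$$
Rouché's theorem and (5) complete the proof. ∎

## 4. Proof of Theorem A

**Analyticity.** The zero in Proposition 2 depends continuously on $t$. On the arc $|t|=1$ it satisfies $|qx|\ne1$, by Lemma 1. At $t=1$, formula (3) gives $|qx|=e^{\operatorname{Re}W-2}<1$. So $|qx|<1$ on the whole arc, and there the zero agrees with that of §2.

The two definitions therefore give a continuous simple zero of $f(\cdot,q)$ on $\{|q|\le1\}\setminus\{1\}$. By the implicit function theorem it is holomorphic for $|q|<1$, so its Taylor series is $\xi$. It never vanishes, because $f(0,q)=1$. This proves (C1).

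All derivatives of $f$ extend continuously to $|q|=1$, so $\xi$ is also $C^\infty$ on the unit circle away from $1$. By (3),
$$\xi(e^{-t})=\frac1{et}+\frac ce\,t^{-1/3}+O(1)\qquad(t\to0,\ \operatorname{Re}t\ge0).\tag{13}$$

**The real part.** By (13), $\operatorname{Re}\xi\to+\infty$ as $q\to1$. By the minimum principle it suffices to prove $\operatorname{Re}\xi\ge0.6327$ for $|q|=1$, $q\ne1$. Put $R=|\xi|=|X|$. From $f(\xi,q)=0$ we get $1\le e^R-1$, so $R\ge\log2$.

Suppose that $R\le1.16$. In (1) we have $|\theta-X^3/6|\le P(R)$. Hence
$$\operatorname{Re}\xi\ge R\cos\bigl(\arcsin(R/2)+\arcsin P(R)\bigr).$$
The angle is convex and increasing in $R$, and it is less than $\pi/2$. So the right side is log-concave. Its values at $R=\log2$ and $R=1.16$ are $0.63273\ldots$ and $0.6423\ldots$, which settles this case.

Suppose that $R>1.16$. Then $q\notin\mathcal B$, and by conjugation we may take $t=i\sigma^3$ with $0<\sigma<1$. By (3), $\operatorname{Re}\xi=R\sin(\operatorname{Im}W)$, and
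$$\operatorname{Re}W\ge u(\sigma):=0.927\sigma^2-0.265\sigma^4,$$
$$1.21\ge\operatorname{Im}W\ge w(\sigma):=1.607\sigma^2-\tfrac23\sigma^3-0.265\sigma^4 .$$
The function $w$ increases on $[0,1]$, and $\sin w(0.8)>0.5468$. For $\sigma\ge0.8$ this gives $\operatorname{Re}\xi>1.16\cdot0.5468>0.634$. For $\sigma\le0.8$,
$$\operatorname{Re}\xi\ge\frac1e\cdot\frac{e^{u}}\sigma\cdot\frac w{\sigma^2}\cdot\frac{\sin w}w .$$
The last three factors decrease with $\sigma$, and the product at $\sigma=0.8$ exceeds $0.637$.

**Positivity.** Put $m=0.6327$. By Herglotz's theorem there is a positive measure $\gamma$ on the unit circle, of mass $1-m$, such that
$$\xi(q)-m=\int\frac{1+zq}{1-zq}\,d\gamma(z),\qquad a_n=2\int z^n\,d\gamma(z).$$
By (13), $\gamma(\{1\})=\lim_{q\uparrow1}\frac12(1-q)\xi(q)=1/(2e)$. Hence, for every $n\ge1$,
$$|a_n-1/e|\le2(1-m)-1/e<0.3668<1/e .$$
So $a_n>0$. Finally $\xi-1/(e(1-q))=O(|1-q|^{-1/3})$, and the Riemann–Lebesgue lemma gives $a_n\to1/e$. ∎

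## 5. Proof of Theorem B

Let $\Lambda(t)=1/\xi(e^{-t})$. This function is continuous and $2\pi i$-periodic on $\operatorname{Re}t\ge0$, and
$$b_n=-\frac1{2\pi i}\int_{-\pi i}^{\pi i}\Lambda(t)e^{nt}\,dt.\tag{14}$$
We cannot move this contour to the left, because the series for $f$ diverges for $|q|>1$. Instead we construct two kinds of holomorphic approximation to $\Lambda$.

### 5.1. Derivatives on the boundary

Put $\rho(\tau)=\min\bigl(|\tau|^{5/3}/40,\ 1/1280\bigr)$. Note that $\rho(\tau)\le|\tau|/160$.

**Lemma 5.** *Let $t_0=i\tau$ with $0<|\tau|\le\pi$. There is a holomorphic function $\Lambda_*$ on $|t-t_0|<0.99\rho(\tau)$, with $|\Lambda_*|\le3$, whose derivatives of order at most $20$ at $t_0$ equal those of $\Lambda$ along the imaginary axis.*

*Proof.* We replace part of the equation for the zero by a Taylor polynomial of degree $20$. This does not change the first $20$ derivatives of a simple zero. Since $(2j)!/j!\le40^j$ for $j\le20$, we have
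$$\sum_{j=1}^{20}\frac{u^j}{j!}\le u\,e^{\sqrt{40u}}\qquad(u\ge0).\tag{15}$$

*Case $|\tau|\ge1$.* In (2), replace $\theta(X,e^{-t})$ by its Taylor polynomial $\theta_*$ in $t-t_0$. For $|X|\le1$ and $|t-t_0|\le1/1280$, inequality (15) gives
$$|\theta_*|\le0.05162+\frac1{2560}\sum_{m\ge4}\frac{m(m-3)e^{m/8}}{m!}<0.052 .$$
Also $|q|\le1.001$ and $|\log q|>0.999$. By Lemma 1 the modified equation has no root on $|X|=1$. It therefore has exactly one root in $|X|<1$, and this root is holomorphic in $t$. Take $\Lambda_*=(1-X/2)/(1-X^3/6+\theta_*)$, which has modulus less than $2$.

*Case $|\tau|<1$.* Let $\sigma$, $\varepsilon$ and $\eta_0=\eta_0(\delta)$ be the quantities of §3 at $t_0$. Put $t=t_0/(1+h)$ and $\eta=\eta_0/(1+h)$. For $\delta$ in the open disc and small real $h$, formula (5) holds with the same contour, and
$$I=\int_\Gamma e^{-(P+\eta_0v)/t_0}\,e^{-hP/t_0}\,dv .$$
Lemma 4 permits differentiation in $h$ under the integral. Define $I_*(\delta,h)$ by replacing $e^{-hP/t_0}$ with its Taylor polynomial in $h$. Now allow complex $h$ with $|h|\le h_0=\rho(\tau)/|\tau|\le1/160$. We estimate $|I_*(\delta,h)-I_*(\delta,0)|/|\varepsilon|$.

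On the core, $|P/t_0|\le0.359r^3$, and $\frac13-\frac2{81}-0.359h_0>0.306$. By Lemma 3, (11) and (6), the core contributes at most $1.087\cdot0.359\cdot34.2\,h_0<13.4h_0$.

On a tail, put $z=\Phi/|\tau|$. Lemma 4 gives $|hP/t_0|\le3.3\rho z^2$, and $\sqrt{40\cdot3.3\rho}<\frac13$. With $z_1=\max(4.25,s)$ we have $z\ge z_1/|\tau|$, and so
$$\int_0^\infty z^2e^{-2z/3}ds\le1.01|\tau|\int_0^\infty z_1^2e^{-2z_1/3}ds<8|\tau| .$$
By (15), the two tails contribute at most $2\cdot3.3\rho\cdot8|\tau|/|\varepsilon|<0.033\sigma^2$.

We claim that
$$13.4\,h_0/\sigma^2+0.033<0.7-0.6\sigma.$$
For $\sigma\le\frac12$ the left side equals $0.368$. On $[\frac12,1]$ it is convex, and the inequality holds at both endpoints.

By (12) and Rouché's theorem, $I_*$ therefore has exactly one zero in the $\delta$-disc, and this zero is holomorphic in $h$. Take $\Lambda_*=te^{1-\eta+t/2}$ at this zero. By (4), $\operatorname{Re}\eta\ge0$, so $|\Lambda_*|\le3$. Finally, $|t-t_0|<0.99\rho$ implies $|h|<h_0$. ∎

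### 5.2. An approximate continuation around $t=0$

Fix $n\ge2^{16}$, and put
$$\nu=n/2^{16},\qquad T=\tfrac18\nu^{-1/9},\qquad T_1=\tfrac{11}{80}\nu^{-1/10},\qquad\varepsilon_1=(2T_1)^{1/3}<0.6504 .$$
Let $\delta(t)$ be the zero given by Proposition 2.

**Lemma 6.** *There is a holomorphic function $\tilde\delta$ on $|\varepsilon|\le\varepsilon_1$, real on the real axis, such that $|\tilde\delta|<\frac13$ and*
$$|\delta(t)-\tilde\delta((2t)^{1/3})|\le9e^{-4.25/T_1}/\varepsilon_1\qquad(0<|t|\le T_1,\ \operatorname{Re}t\ge0).$$

*Proof.* Let $\tilde I(\delta,\varepsilon)$ be the integral (8), with $t=\varepsilon^3/2$, taken over the segments $0\le r\le r_1=4/\varepsilon_1$. It is holomorphic for $|\delta|\le\frac13$ and all complex $|\varepsilon|\le\varepsilon_1$. In this range $|\zeta|\le2.78$.

With $V=\varepsilon y$ we have $Q=-y^3/3-Cy+\zeta y(V/12-V^2/240)$. So on the rays, $\operatorname{Re}Q\le-r^3/3+2.62r$ for $r\le r_1$, and $\operatorname{Re}Q\le-0.26r^3$ for $r\ge r_1$. By (10) and (6),
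$$|\tilde I-G|<0.54.$$
Here $|B|\le0.151$, $|A-1|\le0.015$, $|Z-\mu-\delta|\le0.04$ and $|K|\le0.42$. As before, $G$ has exactly one zero in the disc, and (9) gives $|G|>0.8$ on $|\delta|=\frac13$.

Thus $\tilde I$ has exactly one zero $\tilde\delta(\varepsilon)$, and $|\tilde I|>\frac14$ on $|\delta|=\frac13$. Uniqueness gives holomorphy and the symmetry under conjugation. The minimum modulus principle, applied to $\tilde I/(\delta-\tilde\delta)$, gives $|\tilde I|\ge\frac38|\delta-\tilde\delta|$ in the disc.

At $\delta=\delta(t)$ we have $I=0$. So $|\tilde I|$ is at most the contribution of the tails plus that of $r_1\le r\le r_0$. By (7), (11) and Lemma 3, this is at most $3e^{-4.25/T_1}/\varepsilon_1+e^{-8/T_1}$. The claim follows. ∎

For $|t|\le T_1$ and $|\arg t|\le\pi$, define $\tilde W$ by (3) with $\tilde\delta$ in place of $\delta$, and put $\tilde\Lambda=et\,e^{-\tilde W}$. In this range $|et\,e^{-W}|<0.73$ for every $|\delta|\le\frac13$. Hence Lemma 6 gives
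$$|\Lambda-\tilde\Lambda|\le2.2\,e^{-4.25/T_1}\qquad\text{on }[-iT_1,iT_1].\tag{16}$$

### 5.3. The coefficient integral

Let $\chi(t)=\exp(-(t/T)^{40})$, and put $N=(T_1/T)^{40}=1.1^{40}\nu^{4/9}>45\nu^{4/9}$. In (14), split $\Lambda=(1-\chi)\Lambda+\chi\Lambda$.

**The part $(1-\chi)\Lambda$.** On the disc of Lemma 5 we have $\operatorname{Re}t^{40}\ge0$, so $|1-\chi|\le2\min(1,|\tau/T|^{40})$. Since $40>20\cdot\frac53$, Cauchy's estimate shows that $(1-\chi)\Lambda$ is $C^{20}$ on the whole segment, including $0$. It also bounds the twentieth derivative by $6\cdot20!\,(0.99\rho(T))^{-20}$.

Integrate by parts $20$ times. The boundary terms from $\Lambda$ cancel by periodicity. Those from $\chi\Lambda$ total less than $e^{-n}$, because $|\chi|\le\exp(-0.9(\pi/T)^{40})$ on the discs about $\pm\pi i$. Since $0.99\,n\rho(T)\ge50\nu^{22/27}$, this part contributes at most
$$6\cdot20!\cdot50^{-20}\nu^{-16}+e^{-n}<1.6\cdot10^{-15}\nu^{-3}.$$

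**The part $\chi\Lambda$.** The range $|t|\ge T_1$ contributes at most $3e^{-N}$. On $[-iT_1,iT_1]$, replace $\Lambda$ by $\tilde\Lambda$. By (16) this costs at most
$$0.1\,e^{-30.9\nu^{1/10}}<4\cdot10^{-15}\nu^{-3}.$$

Now rotate the two halves of the segment to $\arg t=\pm\pi$. On the connecting arcs $t=T_1e^{\pm i(\pi/2+\phi)}$, with $0\le\phi\le\pi/2$, we have
$$|\chi(t)e^{nt}|=\exp(-N\cos40\phi-nT_1\sin\phi)\le e^{-N},$$
because $40N<2nT_1/\pi$. So the arcs contribute less than $e^{-N}$.

All the errors together are below $6\cdot10^{-15}\nu^{-3}$. Since $n^{-8/3}>1.43\cdot10^{-13}\nu^{-8/3}$, we obtain
$$\Bigl|b_n-\frac1\pi\int_0^{T_1}\operatorname{Im}\tilde\Lambda(se^{\pi i})\,\chi(s)e^{-ns}\,ds\Bigr|\le0.05\,\nu^{-1/3}n^{-8/3}.\tag{17}$$

**The main term.** At $t=se^{\pi i}$,
$$\operatorname{Im}\tilde\Lambda=es\,e^{-\operatorname{Re}\tilde W}\sin(\operatorname{Im}\tilde W),\qquad\tilde W=2^{-1/3}s^{2/3}\omega(\mu+\tilde\delta)+\tfrac23s .$$
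Since $|\tilde\delta|<\frac13$ and $s\le\frac{11}{80}$, we have $\operatorname{Re}\tilde W\le0$ and $1.34s^{2/3}\le\operatorname{Im}\tilde W\le\frac12$. Hence $\operatorname{Im}\tilde\Lambda\ge3s^{5/3}$.

Also $\chi(s)>0.99$ for $s\le T/2$, while $nT/2\ge4096$ and $\Gamma(8/3)>1.5$. Thus $\int_0^{T_1}s^{5/3}\chi(s)e^{-ns}ds>1.4\,n^{-8/3}$, and (17) gives
$$b_n>\Bigl(\frac{4.2}\pi-0.05\Bigr)n^{-8/3}>n^{-8/3}.$$

It remains to prove the asymptotic formula. Letting $t\to0$ in Lemma 6 shows that $\tilde\delta(0)\to0$ as $n\to\infty$. Schwarz's lemma gives $|\tilde\delta(\varepsilon)-\tilde\delta(0)|\le\frac23|\varepsilon|/\varepsilon_1$. Since $nT_1\to\infty$, it follows that $\tilde\delta\to0$ at $s=u/n$ for each fixed $u$. Dominated convergence in (17) now yields
$$n^{8/3}b_n\longrightarrow\frac e\pi\cdot\frac{\sqrt3\,c}2\int_0^\infty u^{5/3}e^{-u}\,du=\frac{\sqrt3\,e\,c\,\Gamma(8/3)}{2\pi}.\qquad∎$$

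## References

1. S. Dovgal, É. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, *The birth of the strong components*, arXiv:2009.12127.
2. A. Dyachenko, *On certain class of entire functions and a conjecture by Alan Sokal*, arXiv:1309.7551.
3. A. Eremenko, *On an entire function*, unpublished note, Purdue University, 2005.
4. A. Kuznetsov, *On series expansions of zeros of the deformed exponential function*, arXiv:2412.02462.
5. G. R. Morris, A. Feldstein and E. W. Bowen, *The Phragmén–Lindelöf principle and a class of functional differential equations*, in: Ordinary Differential Equations, Academic Press, 1972, 513–540.
6. T. Prellberg, *The combinatorics of the leading root of the partial theta function*, arXiv:1210.0095, revised September 2026.
7. K. Srinivasa Raghava, *Radial limits and Euler exponents of a false theta series with character modulo 8*, arXiv:2609.18956.
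8. A. D. Sokal, *Roots of a formal power series, with applications to graph enumeration and q-series*, lectures at Queen Mary, University of London, 2011.
9. A. D. Sokal, *The leading root of the partial theta function*, Adv. Math. 229 (2012), 2603–2621; arXiv:1106.1003.
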